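\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\De}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Uniform expansions of arbitrary order for NLKG]{Uniform-in-time expansions of arbitrary order for the nonlinear Klein-Gordon equation in the non-relativistic limit regime}
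\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the non-relativistic limit of the 2D and 3D defocusing cubic Klein-Gordon equation with large data. Shen, Wang and Zheng proved that a two-term modulated expansion has $L^2_x$ error $O(\ve^4+(\ve^2t)^{\al/4})$ for $H^\al_x$-data, $\al\in[4,8]$.

For every $N$, we construct an $N$-term expansion around a semi-relativistic profile whose error is $O(\ve^{\min\{2N,s+2\}})$, uniformly in time, for $H^s_x$-data with $s>d/2$. Both exponents are optimal. Hence, for $N\ge2$, the sharp regularity for the order $\ve^{2N}$ is $H^{2N-2}_x$. In particular, the order $\ve^4$ holds for all time for $H^2_x$-data. For Schr\"odinger profiles independent of $\ve$, we prove the bound $\ve^{2N}+(\ve^2t)^{\al/4}$ for $\al\in[4N-4,4N]$ and every $N\ge2$, and we compute the limit of the error at times of order $\ve^{-2}$.
\end{abstract}

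\maketitle

\section{Introduction}

Let $d=2,3$ and $0<\ve\le1$. We study real solutions on $[0,\infty)\times\R^d$ of the nonlinear Klein-Gordon (NLKG) equation
\begin{equation}\label{eq:u}
\left\{\begin{aligned}
&\ve^2\p_{tt}u^\ve-\De u^\ve+\ve^{-2}u^\ve+(u^\ve)^3=0,\\
&u^\ve(0)=u_0,\qquad \p_tu^\ve(0)=\ve^{-2}u_1,
\end{aligned}\right.
\end{equation}
where $\ve^{-1}$ plays the role of the speed of light. The conserved quantity
\begin{equation}\label{energy}
\int_{\R^d}\Big(\ve^4|\p_tu^\ve|^2+\ve^2|\nabla u^\ve|^2+|u^\ve|^2+\frac{\ve^2}2|u^\ve|^4\Big)dx
\end{equation}
keeps $u^\ve$ bounded in $L^2_x$, but gives no uniform control of its derivatives. As $\ve\to0$, the solution oscillates in the fast variable $\theta:=t/\ve^2$, and its amplitude approaches the solution of the nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{eq:nls}
2i\p_tv_0-\De v_0+3|v_0|^2v_0=0,\qquad v_0(0)=\varphi:=\tfrac12(u_0-iu_1).
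\end{equation}
We ask how accurately the oscillation can be described, for how long, and under which regularity of the data.

\subsection{High-order modulated expansion}
Set
\[
J:=(1-\ve^2\De)^{1/2},\qquad \omega:=\ve^{-2}(J-1),\qquad \cL:=-i\p_t-\ve^{-2}J .
\]
The function $\psi:=\frac12(u^\ve-i\ve^2J^{-1}\p_tu^\ve)$ satisfies $u^\ve=\psi+\bar\psi$ and
\begin{equation}\label{eq:psi}
\cL\psi=\tfrac12J^{-1}(\psi+\bar\psi)^3,\qquad \psi(0)=\psi_0:=\tfrac12(u_0-iJ^{-1}u_1).
\end{equation}
Write $z^+=z$ and $z^-=\bar z$. By a \emph{monomial} we mean a product $\prod_{i=1}^n\p_x^{a_i}z^{\sigma_i}$ with $n\ge3$ odd and $\sigma_i=\pm1$. It has \emph{degree} $n$, \emph{weight} $n+\sum|a_i|$ and \emph{charge} $\sum\sigma_i$. Under $z\mapsto e^{i\theta}z$, a monomial of charge $c$ is multiplied by $e^{ic\theta}$.

Lemma \ref{lem:formal} below gives a recursion for universal polynomials $Q_j$ of weight $2j+1$, and $G_j$ of weight $2j+3$ and charge one. The first ones are
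\begin{equation}\label{Q1}
Q_1=\tfrac14z^3-\tfrac34|z|^2\bar z-\tfrac18\bar z^3,\qquad G_0=\tfrac32|z|^2z,\qquad G_1=-\tfrac{51}{16}|z|^4z .
\end{equation}
Fix a smooth radial function $\chi$ with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and supported in $|\xi|\le2$. Let $\Pi$ be the Fourier multiplier with symbol $\chi(\ve\xi)$, and put
\[
\cQ_N(z):=\sum_{j=1}^{N-1}\ve^{2j}Q_j(\Pi z),\qquad
\cG_N(z):=\frac32|z|^2z+\sum_{j=1}^{N-1}\ve^{2j}G_j(\Pi z).
\]

\begin{definition}[Asymptotic expansions]\label{def:main}
Let $N\ge1$.
\begin{enumerate}
\item (Semi-relativistic profile) The profile $v^\ve$ solves
\begin{equation}\label{eq:v}
-i\p_tv^\ve=\omega v^\ve+J^{-1}\cG_N(v^\ve),\qquad v^\ve(0)+\cQ_N(v^\ve(0))=\psi_0 .
\end{equation}
The second relation is solved by contraction for small $\ve$; see Section \ref{sec:residual}.
\item ($N$-term expansion) With $c.c.$ standing for the complex conjugate,
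\begin{equation}\label{PsiN}
\Psi_N:=z+\cQ_N(z)+c.c.,\qquad z:=e^{i\theta}v^\ve .
\end{equation}
\item (Schr\"odinger profiles) In \eqref{eq:v} and \eqref{PsiN}, take $N=\infty$, replace $\Pi$ by the identity, and expand $J^{\pm1}$ in powers of $\ve^2$. We denote by $\sum_{j\ge0}\ve^{2j}v_j$ the formal solution of \eqref{eq:v}, and by $\sum_{j\ge0}\ve^{2j}\Phi_{j+1}$ the resulting series for \eqref{PsiN}, with $\theta$ regarded as an independent variable.
\end{enumerate}
\end{definition}

The fast variable does not appear in \eqref{eq:v}, and the symbol of $\omega$ lies between $0$ and $|\xi|^2/2$. Thus $v^\ve$ does not oscillate rapidly. For $N=2$ we have
\[
\Psi_2=e^{i\theta}v^\ve+\ve^2\Big(\frac18e^{3i\theta}(\Pi v^\ve)^3-\frac34e^{i\theta}|\Pi v^\ve|^2\Pi v^\ve\Big)+c.c.
\]
The profiles $v_j$ do not depend on $\ve$. The first solves \eqref{eq:nls}, and the others solve the linear equations \eqref{eq:vj}. With $w:=v_1-\frac34|v_0|^2v_0$,
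\[
\Phi_1=e^{i\theta}v_0+c.c.,\qquad \Phi_2=\tfrac18e^{3i\theta}v_0^3+e^{i\theta}w+c.c.
\]
Inserting the formal series into \eqref{eq:u} and collecting the coefficient of $\ve^2e^{i\theta}$ gives
\[
2i\p_tw-\De w+\p_{tt}v_0+3\big(\tfrac18|v_0|^4v_0+v_0^2\bar w+2|v_0|^2w\big)=0,
\]
while \eqref{eq:v} gives $w(0)=\frac14\De(\varphi-\bar\varphi)-\frac14\varphi^3+\frac18\bar\varphi^3-\frac34|\varphi|^2(\varphi-\bar\varphi)$. So $\Phi_1$ and $\Phi_2$ are the terms used in \cite{SWZ}.

We first recall the results at leading order. Convergence in the energy space was proved by Machihara, Nakanishi and Ozawa \cite{MNO} and by Masmoudi and Nakanishi \cite{MN}. Nakanishi \cite{Na} treated the limit of the scattering theory. Lei and Wu \cite{LW} proved the sharp bound $\|u^\ve-\Phi_1\|_{L^2_x}\les\ve^2+(\ve^2t)^{\al/4}$ for $H^\al_x$-data, $\al\in[2,4]$. With a Schr\"odinger-wave profile in place of $v_0$, they obtained the uniform-in-time bound $O(\ve^2)$ for $H^2_x$-data in 2D. The 3D case of this bound is due to Li, Li and Yang \cite{LLY}.

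At higher order, Faou and Schratz \cite{FS} justified expansions for smooth periodic data on bounded time intervals, and Schratz and Zhao \cite{SZ} compared several fourth-order expansions numerically. WKB expansions for smooth localized data were constructed by Bao, Lu and Zhang \cite{BLZ} in 3D and by Lu and Huang \cite{LH} in 2D. The latter reach any order, with errors that grow polynomially in time, up to times given by a negative power of $\ve$. Pasquali \cite{Pa} derived normal forms of any order. His long-time approximation theorem concerns small data and does not cover the cubic equation for $d=2,3$. The closest result to ours is that of Shen, Wang and Zheng \cite{SWZ}:
\begin{equation}\label{SWZ}
\|u^\ve-\Phi_1-\ve^2\Phi_2\|_{L^2_x}\les\ve^4+(\ve^2t)^{\al/4},\qquad u_0,u_1\in H^\al_x,\quad\al\in[4,8].
\end{equation}
This bound has the order $\ve^4$ only for $H^8_x$-data and bounded times, and it is not small once $t\sim\ve^{-2}$.

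\subsection{Main theorems}
Our main result removes the growth in time, reaches every order, and lowers the regularity to the optimal level.

\begin{thm}[Uniform convergence rate]\label{thm:main}
Let $d=2,3$, $N\ge1$, $s>d/2$ and $\|u_0\|_{H^s_x}+\|u_1\|_{H^s_x}\le A$. There are $\ve_0,C>0$, depending only on $N,s,A$, such that for $0<\ve\le\ve_0$ the profile $v^\ve$ is global, $\sup_{t\ge0}\|v^\ve(t)\|_{H^s_x}\le C$, and
\[
\sup_{t\ge0}\|u^\ve(t)-\Psi_N(t)\|_{L^2_x}\le C\ve^{\min\{2N,\,s+2\}} .
\]
\end{thm}

For $N=2$ the error is $O(\ve^4)$ for all time as soon as $u_0,u_1\in H^2_x$. The case $N=1$ is a variant of the uniform bounds in \cite{LW,LLY}, and the new content is $N\ge2$.

From Theorem \ref{thm:main} we deduce the extension of \eqref{SWZ} to every order.

\begin{thm}[Convergence rate for Schr\"odinger profiles]\label{thm:nls}
Let $d=2,3$, $N\ge2$, $\al\in[4N-4,4N]$ and $\|u_0\|_{H^\al_x}+\|u_1\|_{H^\al_x}\le A$. Then for all $t\ge0$ and $0<\ve\le1$,
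\[
\Big\|u^\ve(t)-\sum_{j=0}^{N-1}\ve^{2j}\Phi_{j+1}(t)\Big\|_{L^2_x}\le C(N,\al,A)\big(\ve^{2N}+(\ve^2t)^{\al/4}\big).
\]
\end{thm}

The next theorem shows the optimality of these rates. Let $v_+:=\lim_{t\to\infty}e^{it\De/2}v_0(t)$ be the scattering state of $v_0$, and let $R_N(y):=e^{-iy}-\sum_{j<N}(-iy)^j/j!$.

\begin{thm}[Optimality]\label{thm:opt}
Let $d=2,3$ and $N\ge1$.
\begin{enumerate}
\item[(i)] Let $s>d/2$, and let $\delta(\ve)>0$ tend to $0$ as $\ve\to0$. There is $u_0\in H^s_x$ such that, with $u_1=0$,
\[
\limsup_{\ve\to0}\ \frac{\sup_{t\ge0}\|u^\ve-\Psi_N\|_{L^2_x}}{\delta(\ve)\,\ve^{s+2}}=\infty .
\]
\item[(ii)] For all nonzero data in $\bigcap_sH^s_x$, we have $\liminf_{\ve\to0}\ve^{-2N}\sup_{t\ge0}\|u^\ve-\Psi_N\|_{L^2_x}>0$.
\item[(iii)] Under the assumptions of Theorem \ref{thm:nls}, for every $\tau>0$,
\[
\lim_{\ve\to0}\Big\|\Big(u^\ve-\sum_{j=0}^{N-1}\ve^{2j}\Phi_{j+1}\Big)(\tau/\ve^2)\Big\|_{L^2_x}=\sqrt2\,\big\|R_N(\tau\De^2/8)v_+\big\|_{L^2_x}.
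\]
\end{enumerate}
\end{thm}

\begin{remark}
Let $N\ge2$. By Theorem \ref{thm:main} and (i), the expansion $\Psi_N$ has error $O(\ve^{2N})$ for all $H^s_x$-data if and only if $s\ge2N-2$. The proof of (i) does not use the coefficients of the $Q_j$, so no other choice of these coefficients lowers the threshold. We make no claim about correctors that are not differential polynomials.
\end{remark}

\begin{remark}
For $N\ge2$ and $y>0$ we have $|R_N(y)|\sim y^N/(1+y)$. Indeed, this is clear for small and for large $y$, and $R_N(y)\ne0$ because Taylor's formula applies and $\int_0^1(1-x)^{N-1}\sin(xy)\,dx>0$. Hence for every nonzero datum the limit in (iii) is positive, and is at least $c\tau^N$ for $\tau\le1$. So the expansions of Theorem \ref{thm:nls} are never uniform in time. The limit is also at least $c\|\widehat{v_+}\|_{L^2(|\xi|\ge\tau^{-1/4})}$. Since every small $v_+\in H^\al_x$ occurs, the exponent $\al/4$ cannot be raised.
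\end{remark}

We briefly describe the proof of Theorem \ref{thm:main}. The formal construction is classical averaging, as in \cite{FS,Pa}, but we keep the linear flow and the cubic term of charge one exact. The residual is then a sum of multilinear Fourier multipliers whose symbols vanish to high order at the origin. The terms of degree at least five carry a factor $\ve^2$ and have integrable decay in time. The cubic terms have no such factor, but they are non-resonant as soon as \emph{one} of the three frequencies is $O(\ve^{-1})$. Dividing by the exact phase gains $\ve^2$ without losing derivatives, which explains the exponent $s+2$. This division is a normal form in the sense of Shatah \cite{Sh}; it was applied to the third harmonic at low output frequencies in \cite{LW,SWZ}.

We also need spacetime bounds that are uniform in $\ve$. In 2D they come from \cite{KSV}. In 3D, related bounds were proved by compactness in \cite{Na,LLY}. We give a short direct proof modeled on the scattering criterion of Tao \cite{Tao} and Dodson and Murphy \cite{DM}.

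\subsection{Organization}
Section \ref{sec:pre} contains the notation and the linear and multilinear tools. In Section \ref{sec:exp} we construct the expansion and describe its residual. Section \ref{sec:key} gives the normal form, the error estimate and the 3D spacetime bound. Theorems \ref{thm:main} and \ref{thm:nls} are proved in Section \ref{sec:limit}, and Theorem \ref{thm:opt} in Section \ref{sec:opt}.

\section{Preliminary}\label{sec:pre}

\subsection{Notations}
Implicit constants may depend on $N$, on the regularity exponents and on $A$, but not on $\ve$ or on the time interval. Throughout, $s>d/2$ and
\[
\jb\xi:=(1+|\xi|^2)^{1/2},\qquad U(t):=e^{it\ve^{-2}J},\qquad p:=\tfrac{2(d+2)}d,\qquad \beta(r):=\tfrac{d+2}2\big(\tfrac12-\tfrac1r\big).
\]
Note that $\frac1{p'}=\frac1p+\frac2{d+2}$ and $\beta(p)=\frac12$. The letters $K,K',K_i$ denote elements of $\{1,2,4,\dots\}$. The projection $P_1$ has symbol $\chi(\xi)$, and $P_K$ has symbol $\chi(\xi/K)-\chi(2\xi/K)$ for $K\ge2$. On a time interval $I$ we use the norms
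\begin{align*}
\|f\|_{X^\gamma}&:=\max_{(q,r)}\big\|K^\gamma\jb{\ve K}^{-\beta(r)}\|P_Kf\|_{L^q_tL^r_x}\big\|_{\ell^2_K},\\
\|f\|_{S}&:=\|J^{1/2}f\|_{L^\infty_tL^2_x}+\|f\|_{L^p_{tx}},\\
\|F\|_Y&:=\inf_{F=F_1+F_2}\Big(\big\|\|P_KF_1\|_{L^{p'}_{tx}}\big\|_{\ell^2_K}+\|F_2\|_{L^1_tL^2_x}\Big).
\end{align*}
The maximum is over the pairs $(\infty,2)$, $(p,p)$ and $(3,r_d)$, where $r_2=6$ and $r_3=18/5$. We write $X_0^\gamma$ for $X^\gamma$ with $\ve=0$. Since $p'\le2$, Littlewood-Paley theory gives $\|F\|_Y\les\|F\|_{L^{p'}_{tx}}$.

Bernstein's inequality gives
\begin{gather}
\|f\|_{L^\infty_tH^\gamma_x}\les\|f\|_{X^\gamma},\qquad \|f\|_{L^p_{tx}}+\|f\|_{L^{d+2}_{tx}}+\|f\|_{L^3_tL^6_x}\les\|f\|_{X^1},\label{emb1}\\
\|f\|_{L^\infty_{tx}}+\|f\|_{L^3_tL^\infty_x}\les\|f\|_{X^s},\qquad \|(1-\Pi)f\|_{L^3_tL^6_x}\les\ve^{s-\frac{d-2}3}\|f\|_{X^s}.\label{emb2}
\end{gather}
Indeed, counting $\jb{\ve K}$ as one derivative, the norms $L^{d+2}_{tx}$, $L^3_tL^6_x$ and $L^3_tL^\infty_x$ cost $\frac12,\frac23,1$ derivatives in 2D, and $\frac56,\frac89,\frac{25}{18}$ in 3D. H\"older's inequality, with $L^3_tL^6_x$ in 2D and $L^3_tL^\infty_x$ in 3D, then yields
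\begin{equation}\label{interp}
\|f\|_{L^{d+2}_{tx}}\les\|f\|_{L^\infty_tL^2_x}^{\frac{d-1}{d+2}}\|f\|_{X^s}^{\frac3{d+2}} .
\end{equation}

\subsection{Basic lemmas}
The following estimates are the standard ones for $\ve=1$, rescaled; see \cite{MNO,KSV}. The first two also hold for the Schr\"odinger group, with $J=1$.

\begin{lem}[Strichartz and dispersive estimates]\label{lem:str}
Let $\frac2q+\frac dr=\frac2{\tilde q}+\frac d{\tilde r}=\frac d2$ with $2<q,\tilde q\le\infty$. Then
\begin{gather*}
\|U(t)g\|_{L^q_tL^r_x}\les\|J^{\beta(r)}g\|_{L^2_x},\qquad
\Big\|\int_{t_0}^tU(t-\tau)F\,d\tau\Big\|_{L^q_tL^r_x}\les\|J^{\beta(r)+\beta(\tilde r)}F\|_{L^{\tilde q'}_tL^{\tilde r'}_x},\\
\|U(t)\Pi g\|_{L^\infty_x}\les|t|^{-d/2}\|g\|_{L^1_x}.
\end{gather*}
\end{lem}

\begin{lem}[Duhamel estimates]\label{lem:duh}
Let $\gamma\ge1$ and $I=[t_0,t_1]$. Then $\|f\|_{X^\gamma(I)}\les\|f(t_0)\|_{H^\gamma_x}+\|\cL f\|_{L^1_tH^\gamma_x(I)}$. If $F$ is a product of three factors, each equal to $f$ or $\bar f$, then
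\[
\Big\|\int_{I\cap[t_0,t]}U(t-\tau)J^{-1}F\,d\tau\Big\|_{X^\gamma([t_0,\infty))}\les\|f\|_{L^{d+2}_{tx}(I)}^2\|f\|_{X^\gamma(I)} .
\]
\end{lem}

\begin{proof}
The first bound is Lemma \ref{lem:str} applied to each $P_Kf$. For the second, Lemma \ref{lem:str} bounds the left side by $\|k(K)\|P_KF\|_{L^{p'}_{tx}}\|_{\ell^2_K}$, where $k(K)=K^\gamma\jb{\ve K}^{-1/2}$. Only terms in which some factor has frequency $K'>K/16$ contribute to $P_KF$. Hence
\[
\|P_KF\|_{L^{p'}_{tx}}\les\|f\|_{L^{d+2}_{tx}}^2\sum_{K'>K/16}\|P_{K'}f\|_{L^p_{tx}} .
\]
In this sum $k(K)\les(K/K')^{1/2}k(K')$, and Schur's test concludes the proof.
\end{proof}

\begin{lem}[Stability]\label{lem:stab}
Suppose that $J\cL r=F_1+F_2$ on $[0,T]$, that $\|r\|_S<\infty$, and that $|F_1|\le W|r|$ with $\|W\|_{L^{(d+2)/2}_{tx}}\le M$. Then
\[
\|r\|_S\le C(M)\big(\|J^{1/2}r(0)\|_{L^2_x}+\|F_2\|_Y\big).
\]
\end{lem}

\begin{proof}
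On an interval $[t_0,t_1]$, Lemma \ref{lem:str} and the square function estimate give
\[
\|r\|_S\les\|J^{1/2}r(t_0)\|_{L^2_x}+\|W\|_{L^{(d+2)/2}_{tx}}\|r\|_S+\|F_2\|_Y .
\]
Split $[0,T]$ into $C(M)$ intervals on which the norm of $W$ is small, and iterate.
\end{proof}

We use two known large-data results.

\begin{lem}[Scattering theory]\label{lem:scat}\
\begin{enumerate}
\item[(a)] \textup{(\cite{Do} for $d=2$, \cite{GV,CKSTT} for $d=3$)} For $\varphi\in H^1_x$, the solution of \eqref{eq:nls} is global and $\|v_0\|_{L^{d+2}_{tx}}\le C(\|\varphi\|_{H^1_x})$.
\item[(b)] \textup{(\cite{KSV}, with \cite{Do})} Every real finite-energy solution of $\p_{tt}u-\De u+u+u^3=0$ on $\R\times\R^2$ satisfies $\|u\|_{L^4_{tx}}\le C(\|u(0)\|_{H^1_x}+\|\p_tu(0)\|_{L^2_x})$, where $C(\cdot)$ is a nondecreasing function.
\end{enumerate}
\end{lem}

The proof of Lemma \ref{lem:duh} also applies to the Schr\"odinger group. Subdividing time, we infer from (a) that for $\gamma\ge1$
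\begin{equation}\label{nls-bound}
\|v_0\|_{X^\gamma_0([0,\infty))}\le C(\|\varphi\|_{H^1_x})\|\varphi\|_{H^\gamma_x},
\end{equation}
and that $e^{it\De/2}v_0(t)\to v_+$ in $H^\gamma_x$ when $\varphi\in H^\gamma_x$.

For a symbol $m$ on $(\R^d)^n$, let $T_m$ be the $n$-linear Fourier multiplier with symbol $m(\ve\xi_1,\dots,\ve\xi_n)$. Let $\cA$ be the class of symbols $m(\xi)=\int e^{iy\cdot\xi}\,d\mathfrak m(y)$, independent of $\ve$, where the complex measure $\mathfrak m$ has finite moments of all orders. This class contains $C_c^\infty$ and the constants, and it is stable under products and linear substitutions. For $m\in\cA$ all derivatives of $m$ are bounded, and
\begin{equation}\label{transl}
T_m(f_1,\dots,f_n)(x)=\int\prod_{i=1}^nf_i(x+\ve y_i)\,d\mathfrak m(y).
\end{equation}
Hence $T_m$ obeys H\"older's inequality.

\begin{lem}[Multilinear estimates]\label{lem:multi}
Let $m\in\cA$ and $\Gamma:=\sum_i\|f_i\|_{H^s_x}\prod_{l\ne i}\|f_l\|_{L^\infty_x}$. Then $\|T_m(f_1,\dots,f_n)\|_{H^s_x}\les\Gamma$. If $m(\xi)=O(|\xi|^\nu)$ at the origin for an integer $\nu\ge0$, then
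\[
\|T_m(f_1,\dots,f_n)\|_{L^2_x}\les\ve^{\min\{\nu,s\}}\Gamma .
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{transl} and the product estimate in $H^s_x\cap L^\infty_x$. For the second, put $\chi_n=\prod_i\chi(\xi_i)$. Taylor's formula gives
\[
m=(1-\chi_n)m+\chi_n\sum_{|a|=\nu}\xi^am_a,\qquad m_a\in C_c^\infty .
\]
The first part produces terms with a factor $(1-\Pi)f_i$, whose $L^2_x$ norm is $\les\ve^s\|f_i\|_{H^s_x}$. The second part is a superposition of products $\ve^\nu\prod_i\p^{a_i}g_i$, where $\sum|a_i|=\nu$ and $g_i$ is a translate of $\Pi f_i$. By the H\"older and Gagliardo-Nirenberg inequalities, such a product is bounded in $L^2_x$ by $\ve^\nu\sum_i\|g_i\|_{\dot H^\nu_x}\prod_{l\ne i}\|g_l\|_{L^\infty_x}$. Finally, $\ve^\nu\|\Pi f\|_{\dot H^\nu_x}\les\ve^{\min\{\nu,s\}}\|f\|_{H^s_x}$.
\end{proof}

\section{The high-order asymptotic expansion}\label{sec:exp}

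\subsection{Derivation of the expansion}
Write $Q'(z)[f]$ for the real-linear derivative of $Q$ at $z$ in the direction $f$. Suppose that $\cL z=J^{-1}G(z)$. Then $z+Q(z)$ solves the equation in \eqref{eq:psi} precisely when
\begin{equation}\label{formal}
G-iJQ'(z)\big[i\ve^{-2}Jz+iJ^{-1}G\big]-\ve^{-2}J^2Q-\tfrac12(z+\bar z+Q+\bar Q)^3=0 .
\end{equation}

\begin{lem}\label{lem:formal}
There are unique formal series $Q=\sum_{j\ge1}\ve^{2j}Q_j$ and $G=\sum_{j\ge0}\ve^{2j}G_j$ solving \eqref{formal} with the following properties:
\begin{itemize}
\item $Q_j$ is a linear combination of monomials of weight $2j+1$ and charge different from one;
\item $G_j$ is a linear combination of monomials of weight $2j+3$ and charge one.
\end{itemize}
For $j\ge1$, all monomials of $G_j$ have degree at least five. The coefficient of $z^{2j+1}$ in $Q_j+\bar Q_j$ is $8^{-j}$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the operator that multiplies each monomial by its charge, so that $-iQ'(z)[iz]=\mathcal CQ$. Expanding $J^{\pm1}$, the coefficient of $\ve^{2j}$ in \eqref{formal} reads
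\begin{equation}\label{recursion}
G_j+(\mathcal C-1)Q_{j+1}=H_j .
\end{equation}
Here $H_j$ has weight $2j+3$ and depends only on $Q_1,\dots,Q_j$ and $G_0,\dots,G_{j-1}$. Thus $G_j$ is the part of $H_j$ of charge one, and $Q_{j+1}=(\mathcal C-1)^{-1}(H_j-G_j)$.

The second and third terms of \eqref{formal} only involve the charges present in $Q$, so they have no part of charge one. It follows that $G$ is the part of charge one of $\frac12(z+\bar z+Q+\bar Q)^3$. Its cubic part is $\frac32|z|^2z$, and a direct computation gives \eqref{Q1}.

Let $q_j$ be the coefficient of $z^{2j+1}$ in $Q_j+\bar Q_j$, let $q_0=1$, and put $S_j=\sum_{j_1+j_2+j_3=j-1}q_{j_1}q_{j_2}q_{j_3}$. The monomials $z^{2j+1}$ and $\bar z^{2j+1}$ enter $H_{j-1}$ only through the last term of \eqref{formal}, with coefficients $S_j/2$ and $\bar S_j/2$. Hence
\[
q_j=\frac{S_j}2\Big(\frac1{2j}-\frac1{2j+2}\Big)=\frac{S_j}{4j(j+1)},
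\]
and $q_j=8^{-j}$ by induction.
\end{proof}

\subsection{The residual}\label{sec:residual}
Put $\cG^*_N(z):=\cG_N(z)-\frac32|z|^2z$. Counting weights, we obtain finite sums
\begin{equation}\label{QG}
\cQ_N(z)=\sum_{n\ge3}\ve^{n-1}T_m(z^{\sigma_1},\dots,z^{\sigma_n}),\qquad
\cG_N^*(z)=\sum_{n\ge5}\ve^{n-3}T_m(z^{\sigma_1},\dots,z^{\sigma_n}),
\end{equation}
with symbols $m\in C_c^\infty$ depending on $n$ and on the signs. By Lemma \ref{lem:multi}, for $z,\tilde z$ in a bounded subset of $L^\infty_x$,
\begin{equation}\label{lip}
\begin{aligned}
\|\cQ_N(z)-\cQ_N(\tilde z)\|_{L^q_x}&\les\ve^2\|z-\tilde z\|_{L^q_x}\qquad(1\le q\le\infty),\\
\|\cG^*_N(z)-\cG^*_N(\tilde z)\|_{L^2_x}&\les\ve^2(\|z\|_{L^\infty_x}+\|\tilde z\|_{L^\infty_x})^4\|z-\tilde z\|_{L^2_x},\\
\|\cG^*_N(z)\|_{H^s_x}&\les\ve^2\|z\|_{L^\infty_x}^4\|z\|_{H^s_x}.
\end{aligned}
\end{equation}
Likewise, $\cQ_N$ has Lipschitz constant $O(\ve^2)$ on balls of $H^s_x$. So for small $\ve$ the initial condition in \eqref{eq:v} has a unique solution with $\|v^\ve(0)\|_{H^s_x}\le A$. Since $\cG_N$ has charge one, $z=e^{i\theta}v^\ve$ solves
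\begin{equation}\label{eq:z}
\cL z=J^{-1}\cG_N(z),\qquad z(0)+\cQ_N(z(0))=\psi_0 .
\end{equation}
As $H^s_x$ is an algebra, \eqref{eq:psi} and \eqref{eq:z} are locally well-posed in $H^s_x$, and their solutions continue as long as they stay bounded in $H^s_x$.

In the proof we add one more corrector. Set
\[
\psi^a:=z+\cQ_{N+1}(z),\qquad u^a:=\psi^a+\overline{\psi^a},\qquad \cR:=J\cL\psi^a-\tfrac12(u^a)^3 .
\]

\begin{lem}\label{lem:res}
The residual $\cR$ is a finite sum of terms $\ve^{n-3}T_m(z^{\sigma_1},\dots,z^{\sigma_n})$, where $n\ge3$ is odd, $m\in\cA$, and $m(\xi)=O(|\xi|^{\max\{2N+3-n,0\}})$ at the origin. No term with $n=3$ has charge one.
\end{lem}

\begin{proof}
By \eqref{eq:z}, $\cR$ is the left side of \eqref{formal} with $Q=\cQ_{N+1}$ and $G=\cG_N$. Insert \eqref{QG}. Each power of $J$ then multiplies a compactly supported symbol, so $\cR$ has the stated form with $m\in\cA$. The only cubic terms of charge one come from $\cG_N$ and from $-\frac12(z+\bar z)^3$, and they cancel exactly.

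Collect the terms with the same degree and charge, and symmetrize each symbol among the variables of equal sign. The Taylor series of these symbols at the origin are obtained by replacing $\Pi$ by the identity and expanding $J^{\pm1}$. By \eqref{recursion}, the resulting formal series has no term of order less than $\ve^{2N}$. A Taylor coefficient of order $k$ of a symbol of degree $n$ carries the factor $\ve^{n-3+k}$. It therefore vanishes when $n-3+k<2N$.
\end{proof}

\section{The key estimates}\label{sec:key}

In this section the data satisfy the assumptions of Theorem \ref{thm:main}. We write
\[
\kappa:=\min\{2N,s+2\},\qquad h(t):=\|z(t)\|_{L^\infty_x}.
\]

\begin{lem}[Persistence of regularity]\label{lem:pers}
If $\|u^\ve\|_{L^{d+2}_{tx}([0,T])}\le M$, then $\|\psi\|_{X^s([0,T])}\le C(A,M)$. If $\|z\|_{L^{d+2}_{tx}([0,T])}\le M$ and $\ve\le\ve_0(A,M)$, then $\|z\|_{X^s([0,T])}\le C(A,M)$.
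\end{lem}

\begin{proof}
Split $[0,T]$ into $C(M)$ intervals on which the $L^{d+2}_{tx}$ norm is small, and apply Lemma \ref{lem:duh} on each of them. This proves the first claim, and gives
\[
\|z\|_{X^s}\le C(A,M)\big(1+\|\cG_N^*(z)\|_{L^1_tH^s_x}\big)
\]
on $[0,T']$ for each $T'\le T$. By \eqref{emb2} and \eqref{lip}, the last norm is at most $\ve^2C(\|z\|_{X^s})$. The second claim follows by continuity in $T'$.
\end{proof}

\subsection{Estimation on the cubic terms}

\begin{lem}[Normal form]\label{lem:nf}
Let $z$ solve \eqref{eq:z} on $[0,T]$ with $\|z\|_{X^s}\les1$. Let $m\in\cA$ satisfy $m(\xi)=O(|\xi|^{2N})$ at the origin, and let $\sigma_1+\sigma_2+\sigma_3\ne1$. Then
\[
T_m(z^{\sigma_1},z^{\sigma_2},z^{\sigma_3})=\cL B+R,\qquad \|B(t)\|_{L^2_x}\les\ve^\kappa h(t),\qquad\|R\|_{L^1_tL^2_x}\les\ve^\kappa .
\]
\end{lem}

\begin{proof}
Put $F=\cL z=J^{-1}\cG_N(z)$. By \eqref{emb2}, $h$ is bounded in $L^3_t\cap L^\infty_t$. Since $J^{-1}$ is convolution with a probability density,
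\begin{equation}\label{F}
\|F\|_{H^s_x}\les h^2,\qquad\|F\|_{L^\infty_x}\les h^3 .
\end{equation}
We have $-i\p_tz^\sigma=\sigma(\ve^{-2}Jz^\sigma+F^\sigma)$. So for a bounded symbol $b$,
\begin{equation}\label{ibp}
\cL T_b(z^{\sigma_1},z^{\sigma_2},z^{\sigma_3})=\ve^{-2}T_{b\phi}(z^{\sigma_1},z^{\sigma_2},z^{\sigma_3})+\sum_{i=1}^3\sigma_iT_b(\dots,F^{\sigma_i},\dots),
\end{equation}
where $F^{\sigma_i}$ replaces the $i$th argument and
\[
\phi:=\sigma_1\jb{\xi_1}+\sigma_2\jb{\xi_2}+\sigma_3\jb{\xi_3}-\jb{\xi_1+\xi_2+\xi_3}.
\]

$\bullet$ \emph{The phase.} We claim that
\begin{equation}\label{phase}
|\phi|\ge\sqrt5-2\qquad\text{if }\min_{i\le3}|\xi_i|\le2 .
\end{equation}
This is clear if all three signs are negative. In the remaining cases,
\[
\pm\phi=\jb{\eta_1}+\jb{\eta_2}+\jb{\eta_3}-\jb{\eta_4},
\]
where $(\eta_1,\dots,\eta_4)$ is a permutation of $(\xi_1,\xi_2,\xi_3,-\xi_1-\xi_2-\xi_3)$. If $|\eta_4|\le2$, the right side is at least $3-\sqrt5$. Otherwise we may assume $|\eta_3|\le2$. Since $\jb{\eta_4}\le\jb{\eta_1}+\jb{\eta_2}+|\eta_3|$, the right side is then at least $\jb{\eta_3}-|\eta_3|\ge\sqrt5-2$.

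Now split $m$ into the eight pieces $\tilde m=m\prod_i\chi_i(\xi_i)$ with $\chi_i\in\{\chi,1-\chi\}$. Call $\xi_i$ \emph{low} if $\chi_i=\chi$, and \emph{high} otherwise.

$\bullet$ \emph{Three high frequencies.} We put this piece into $R$. By \eqref{emb2}, its $L^1_tL^2_x$ norm is
\[
\les\|(1-\Pi)z\|_{L^3_tL^6_x}^3\les\ve^{3s-d+2}\le\ve^{s+2}.
\]
For each of the other pieces, \eqref{phase} and \eqref{ibp} allow us to take
\[
b=\tilde m/\phi,\qquad B=\ve^2T_b(z^{\sigma_1},z^{\sigma_2},z^{\sigma_3}),\qquad R=-\ve^2\sum_i\sigma_iT_b(\dots,F^{\sigma_i},\dots).
\]

$\bullet$ \emph{Three low frequencies.} Here $b\in C_c^\infty$ and $b=O(|\xi|^{2N})$. Lemma \ref{lem:multi} and \eqref{F} give $\|B\|_{L^2_x}\les\ve^\kappa h^2$ and $\|R\|_{L^2_x}\les\ve^\kappa h^4$.

$\bullet$ \emph{Mixed frequencies.} After relabeling, $\xi_1$ is high and $\xi_3$ is low. Then $b$ is supported in $\{|\xi_1|\ge1,\ |\xi_3|\le2\}$. All derivatives of $\phi$ of positive order are bounded, so by \eqref{phase} all derivatives of $b$ are bounded. Fourier inversion in $\xi_3$ gives
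\[
b=\int_{\R^d}b_y(\xi_1,\xi_2)e^{iy\cdot\xi_3}dy,\qquad|b_y(\xi_1,\xi_2)|\les\jb y^{-d-1}\mathbf 1_{|\xi_1|\ge1}.
\]
Thus $T_b(f_1,f_2,f_3)=\int T_{b_y}(f_1,f_2)\,f_3(\cdot+\ve y)\,dy$. By Young's inequality and $s>d/2$,
\[
\|T_b(f_1,f_2,f_3)\|_{L^2_x}\les\|\widehat{f_1}\|_{L^2(|\xi|\ge1/\ve)}\|\widehat{f_2}\|_{L^1}\|f_3\|_{L^\infty_x}\les\ve^s\|f_1\|_{H^s_x}\|f_2\|_{H^s_x}\|f_3\|_{L^\infty_x}.
\]
With \eqref{F}, this yields $\|B\|_{L^2_x}\les\ve^{s+2}h$ and $\|R\|_{L^2_x}\les\ve^{s+2}h^3$.

Since $h$ is bounded in $L^3_t\cap L^\infty_t$, adding the eight pieces proves the lemma.
\end{proof}

\subsection{Estimation on the error}

\begin{prop}\label{prop:cond}
Suppose that $\|u^\ve\|_{L^{d+2}_{tx}}\le M$ and $\|z\|_{L^{d+2}_{tx}}\le M$ on $[0,T]$. If $\ve\le\ve_0(A,M)$, then on $[0,T]$
\begin{equation}\label{cond}
\|\psi-z-\cQ_N(z)\|_{L^\infty_tL^2_x}\le C(A,M)\ve^\kappa,\qquad\|\psi-z\|_{L^{d+2}_{tx}}\le C(A,M)\ve^{1/2}.
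\end{equation}
\end{prop}

\begin{proof}
In this proof the constants depend on $M$. By Lemma \ref{lem:pers}, $\psi$ and $z$ are bounded in $X^s$. By Lemmas \ref{lem:res} and \ref{lem:multi}, a term of $\cR$ of degree $n\ge5$ is bounded in $L^2_x$ by
\[
C\ve^{n-3+\min\{\max\{2N+3-n,0\},\,s\}}h^{n-1}\les\ve^\kappa h^3 .
\]
The cubic terms are covered by Lemma \ref{lem:nf}. Therefore
\[
\cR=\cL B+R,\qquad\|B\|_{L^\infty_tL^2_x}+\|B\|_{L^3_tL^2_x}+\|R\|_{L^1_tL^2_x}\les\ve^\kappa .
\]
The extra corrector $\ve^{2N}Q_N(\Pi z)$ is a sum of terms $\ve^{n-1}T_m$ with $3\le n\le2N+1$, $m\in C_c^\infty$ and $m=O(|\xi|^{2N+1-n})$. Hence Lemma \ref{lem:multi} gives
\begin{equation}\label{extra}
\|J^{1/2}\ve^{2N}Q_N(\Pi z)\|_{L^\infty_tL^2_x}\les\ve^\kappa .
\end{equation}

Let $r:=\psi-\psi^a+J^{-1}B$ and $W:=(u^\ve)^2+u^\ve u^a+(u^a)^2$. Then
\[
J\cL r=W\re r-W\re(J^{-1}B)-R,\qquad r(0)=-\ve^{2N}Q_N(\Pi z(0))+J^{-1}B(0).
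\]
By \eqref{emb1}, \eqref{emb2} and \eqref{lip}, $W$ is bounded in $L^{(d+2)/2}_{tx}\cap L^{3/2}_tL^\infty_x$. In particular,
\[
\|W\re(J^{-1}B)\|_{L^1_tL^2_x}\les\|B\|_{L^3_tL^2_x}\les\ve^\kappa .
\]
Also $\|J^{1/2}r(0)\|_{L^2_x}\les\ve^\kappa$. The norm $\|r\|_S$ is finite by Lemma \ref{lem:str}, since $J\cL r\in L^1_tL^2_x$ on $[0,T]$. Lemma \ref{lem:stab} now gives $\|r\|_S\les\ve^\kappa$. Together with \eqref{extra} and the bound for $B$, this is the first estimate in \eqref{cond}. It implies $\|\psi-z\|_{L^\infty_tL^2_x}\les\ve^2$, and the second estimate follows from \eqref{interp}.
\end{proof}

\subsection{Uniform spacetime bound in 3D}

\begin{lem}\label{lem:3d}
Let $d=3$ and $N=1$. There is $M_0=M_0(A)$ such that, for $\ve\le\ve_0(A)$, the solution of \eqref{eq:z} is global and $\|z\|_{L^5_{tx}([0,\infty))}\le M_0$.
\end{lem}

\begin{proof}
For $N=1$, the equation conserves $\|J^{1/2}z\|_{L^2_x}^2$ and $\|(J\omega)^{1/2}z\|_{L^2_x}^2+\frac34\|z\|_{L^4_x}^4$. Since $J\omega=-\De J(J+1)^{-1}$, we get $\|z(t)\|_{H^1_x}\le A_1=A_1(A)$.

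Assume that $\|z\|_{L^5_{tx}([0,T])}\le M$, so that $\|z\|_{X^s([0,T])}\le C(A,M)$. We show that $\|z\|_{L^5_{tx}([0,T])}\le M_0$ for $\ve\le\ve_0(A,M)$, with $M_0$ \emph{independent of $M$}. The lemma then follows by continuity, with $M=M_0+1$.

\emph{Step 1: intervals of bounded length.} Let $I=[a,b]\subset[0,T]$ have length at most $L$. Let $\tilde v$ solve the NLS equation with $\tilde v(a)=v^\ve(a)$. By Lemma \ref{lem:scat} and \eqref{nls-bound}, $\|\tilde v\|_{L^5_{tx}}\le C(A_1)$ and $\|\tilde v\|_{X^s_0}\le C(A,M)$. The symbol of $\omega+\frac12\De$ is $O(\ve^2|\xi|^4)$, so
\[
\|(e^{it\omega}J^{-k}-e^{-it\De/2})g\|_{L^2_x}\les\big(\ve+(\ve^2|t|)^{1/4}\big)\|g\|_{H^1_x},\qquad k=0,1.
\]
Both $v^\ve$ and $\tilde v$ are bounded in $H^s_x\subset L^\infty_x$. The Duhamel formulas and Gronwall's inequality therefore give $\|v^\ve-\tilde v\|_{L^\infty_tL^2_x(I)}\le C(A,M,L)\ve^{1/2}$. By \eqref{interp},
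\begin{equation}\label{short}
\|z\|_{L^5_{tx}(I)}\le C_0:=C(A_1)+1\qquad\text{if }\ve\le\ve_0(A,M,L).
\end{equation}

\emph{Step 2: the recent and the distant past.} For an interval $I\subset[0,T]$, put
\[
D_I(t):=\frac{3i}2\int_{I\cap[0,t]}U(t-\tau)J^{-1}(|z|^2z)\,d\tau .
\]
By Lemma \ref{lem:duh} with $\gamma=1$, there are $\eta_0>0$ and $C_1=C_1(A)$ such that $\|z\|_{L^5_{tx}(I)}\le\eta_0$ implies $\|z\|_{X^1(I)}\les A_1$ and
\begin{equation}\label{recent}
\|D_I\|_{L^5_{tx}([0,\infty))}\le C_1\|z\|_{L^5_{tx}(I)}^2 .
\end{equation}
Fix $\eta:=\min\{\eta_0/4,1/(17C_1)\}$.

Next let $\ell\le t_0\le T$ and $D=D_{[0,t_0-\ell]}$. Lemma \ref{lem:duh} gives $\|D\|_{X^s}\le C(A,M)$. For $t\ge t_0$, the dispersive estimate and $H^1_x\subset L^3_x$ give $\|\Pi D(t)\|_{L^\infty_x}\les A_1^3\ell^{-1/2}$. Interpolating with $L^{10/3}_{tx}$ for $\Pi D$, and using \eqref{interp} for $(1-\Pi)D$, we obtain
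\begin{equation}\label{distant}
\|D_{[0,t_0-\ell]}\|_{L^5_{tx}([t_0,\infty))}\le C(A,M)\big(\ell^{-1/6}+\ve^{2s/5}\big)\le\eta .
\end{equation}
The last inequality holds once $\ell=\ell(A,M)$ is fixed large and $\ve$ is small. Set $L:=\lceil(C_0/\eta)^5\rceil\ell$.

\emph{Step 3: summation.} Split $[0,T]$ into at most $n(A)$ intervals on each of which $\|U(t)z(0)\|_{L^5_{tx}}\le\eta$. Let $[a,b]$ be one of them. If $b-a\le L$, then \eqref{short} applies.

Otherwise, \eqref{short} and the pigeonhole principle give an interval $[t_0-\ell,t_0]\subset[a,a+L]$ on which $\|z\|_{L^5_{tx}}\le\eta$. For $t\in[t_0,b]$ we have
\[
z=U(t)z(0)+D_{[0,t_0-\ell]}+D_{[t_0-\ell,t_0]}+D_{[t_0,t]} .
\]
Let $y(t)=\|z\|_{L^5_{tx}([t_0,t])}$. As long as $y\le4\eta$, the bounds \eqref{recent} and \eqref{distant} give $y\le2\eta+17C_1\eta^2\le3\eta$. By continuity, $y(b)\le3\eta$.

In both cases $\|z\|_{L^5_{tx}([a,b])}\le C_0+3\eta$. So we may take $M_0=n(A)(C_0+3\eta)$.
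\end{proof}

\section{Non-relativistic limit}\label{sec:limit}

\subsection{Proof of Theorem \ref{thm:main}}
We first show that $\|u^\ve\|_{L^{d+2}_{tx}([0,\infty))}\le M_1(A)$ for small $\ve$.

If $d=2$, the function $\ve u^\ve(\ve^2t,\ve x)$ solves the equation in Lemma \ref{lem:scat}(b), with data bounded in $H^1_x\times L^2_x$. It has the same $L^4_{tx}$ norm as $u^\ve$, which proves the claim.

If $d=3$, let $z$ be the solution for $N=1$ given by Lemma \ref{lem:3d}. Whenever $\|u^\ve\|_{L^5_{tx}([0,T])}\le2M_0+2$, Proposition \ref{prop:cond} improves this bound to $2M_0+1$ for small $\ve$. The claim follows by continuity.

By Lemma \ref{lem:pers}, $\psi$ is bounded in $X^s([0,\infty))$, and so $\|\psi\|_{L^{d+2}_{tx}}\le M_2(A)$. Now let $N$ be arbitrary. Whenever $\|z\|_{L^{d+2}_{tx}([0,T])}\le M_2+2$, Proposition \ref{prop:cond} improves this bound to $M_2+1$ for small $\ve$. By continuity and Lemma \ref{lem:pers}, $z$ is global and
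\begin{equation}\label{global}
\|\psi\|_{X^s([0,\infty))}+\|z\|_{X^s([0,\infty))}\les1 .
\end{equation}
Hence \eqref{cond} holds on $[0,\infty)$. Since $u^\ve-\Psi_N=2\re(\psi-z-\cQ_N(z))$, the theorem is proved.\qed

\subsection{Estimation on the Schr\"odinger profiles}
In the rest of this section we work under the assumptions of Theorem \ref{thm:nls}. Note that $\al\ge2N\ge4$.

Write $\omega=\sum_{k\ge0}c_k\ve^{2k}(-\De)^{k+1}$, where $c_0=\frac12$ and $c_1=-\frac18$. For $j\ge1$, Definition \ref{def:main} gives
\begin{equation}\label{eq:vj}
-i\p_tv_j+\tfrac12\De v_j-\tfrac32\big(2|v_0|^2v_j+v_0^2\bar v_j\big)=\sum_{k=1}^jc_k(-\De)^{k+1}v_{j-k}+F_j .
\end{equation}
Here $F_j$ is a linear combination of products
\begin{equation}\label{mono}
\prod_{i=1}^n\p^{a_i}v_{j_i}^{\sigma_i},\qquad n\ge3,\qquad\sum_i(|a_i|+2j_i)\le2j,
\end{equation}
in which all $j_i<j$. The difference $\Phi_{j+1}-2\re(e^{i\theta}v_j)$ is a combination of products \eqref{mono} with $j-1$ in place of $j$, multiplied by powers of $e^{i\theta}$. The datum $v_j(0)$ is a differential polynomial in $u_0,u_1$ with at most $2j$ derivatives in each term. Thus $\|v_j(0)\|_{H^{\al-2j}_x}\les1$ for $j\le N-1$.

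Fix $T>0$. For $\nu\ge0$, set
\[
\mu(K):=K^2(1+TK^2),\qquad\rho_\nu(K):=K^\al\mu(K)^{-\nu}.
\]
On subintervals of $[0,T]$ we use the norms
\[
[f]_\nu:=\big\|\rho_\nu(K)\|P_Kf\|_{L^p_{tx}}\big\|_{\ell^2_K},\qquad
\|f\|_\nu:=[f]_\nu+\big\|\rho_\nu(K)\|P_Kf\|_{L^\infty_tL^2_x}\big\|_{\ell^2_K},
\]
and we let $Z:=L^{p'}_{tx}\cap L^\infty_tL^2_x$. We have $\|\p^af\|_{\nu+|a|/2}\les\|f\|_\nu$. If $4\nu\le\al$, then $\rho_\nu$ is nondecreasing and $\rho_\nu(2K)\le2^\al\rho_\nu(K)$.

\begin{lem}[Product estimates]\label{lem:prod}
Let $n\ge3$, $\|f_i\|_{\nu_i}\les1$ and $\nu\ge\sum\nu_i$. Write $F=\prod_{i=1}^nf_i=\sum_K\Sigma_K$, where $\Sigma_K$ is the sum of the products $\prod_iP_{K_i}f_i$ with $\max_iK_i=K$.
\begin{enumerate}
\item[(a)] For any set $\mathcal K$ of dyadic numbers,
\[
\Big\|\big\|P_{K'}\sum_{K\in\mathcal K}\Sigma_K\big\|_Z\Big\|_{\ell^2_{K'}}\les\sup_{K\in\mathcal K}\rho_\nu(K)^{-1}.
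\]
\item[(b)] If $4\nu\le\al$, then
\[
\big\|\rho_\nu(K)\|P_KF\|_Z\big\|_{\ell^2_K}\les1,\qquad\big\|\rho_\nu(K)\|P_KF\|_{L^{p'}_{tx}}\big\|_{\ell^2_K}\les\min_i[f_i]_{\nu_i}^{2/3}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Consider one product, labeled so that $K=K_1\ge K_2\ge\dots\ge K_n$. For $i\ge2$, Bernstein's inequality gives
\[
\|P_{K_i}f_i\|_{L^{d+2}_{tx}\cap L^\infty_{tx}}\les K_i^{d/2-\al}\mu(K)^{\nu_i}.
\]
To estimate the product in $L^{p'}_{tx}$, put the first factor in $L^p_{tx}$, two others in $L^{d+2}_{tx}$, and the rest in $L^\infty_{tx}$. For $L^\infty_tL^2_x$, put all factors but the first in $L^\infty_{tx}$. The $Z$ norm of the product is therefore $\les\rho_\nu(K)^{-1}e_K\prod_{i\ge2}K_i^{d/2-\al}$, with $\|e_K\|_{\ell^2_K}\les1$.

The product has frequencies $K'\les K$. If $K'\ll K$, then $K_2\sim K$, and we gain $K^{d/2-\al}\le K^{-2}$. Summing over $K_2,\dots,K_n$,
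\[
\|P_{K'}\Sigma_K\|_Z\les\mathbf 1_{K'\les K}\,\frac{K'}K\,\rho_\nu(K)^{-1}e_K .
\]
Schur's test gives (a) and the first bound in (b). For the second bound, any prescribed factor can be placed in $L^p_{tx}$ or in $L^{d+2}_{tx}$, and $\|g\|_{L^{d+2}_{tx}}\le\|g\|_{L^p_{tx}}^{2/d}\|g\|_{L^\infty_{tx}}^{1-2/d}$.
\end{proof}

\begin{lem}\label{lem:vj}
For $0\le j\le N-1$ we have $\|v_j\|_j\les1$ on $[0,T]$, uniformly in $T$. For $1\le j\le N-1$,
\begin{equation}\label{Phi-bound}
\|v_j(T)\|_{L^2_x}\les(1+T)^j,\qquad\|\Phi_{j+1}(T)-2\re(e^{i\theta}v_j(T))\|_{L^2_x}\les(1+T)^{j-1}.
\end{equation}
\end{lem}

\begin{proof}
The case $j=0$ is \eqref{nls-bound}. Since $p\ge2$, Minkowski's inequality shows that the sum of the quantities $[v_0]_0^p$ over disjoint intervals is $\les1$. So $[0,T]$ splits into $O(1)$ intervals on which $[v_0]_0$ is small.

Let $1\le j\le N-1$, and let the operator on the left of \eqref{eq:vj}, applied to $f$, equal $F+\tilde F$. By Lemma \ref{lem:prod}(b) and the Strichartz estimates, this linear equation is solved by contraction on each of the intervals above, and
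\begin{equation}\label{linear}
\|f\|_j\les\Big\|\rho_j(K)\big(\|P_Kf(0)\|_{L^2_x}+\|P_KF\|_{L^{p'}_{tx}}+\|P_K\tilde F\|_{L^1_tL^2_x}\big)\Big\|_{\ell^2_K}.
\end{equation}
The solution is unique in $C_tL^2_x$, because $v_0\in L^\infty_{tx}$.

We apply \eqref{linear} to $v_j$ by induction on $j$. The datum is controlled since $\rho_j(K)\le K^{\al-2j}$. The term $F=F_j$ is controlled by \eqref{mono} and Lemma \ref{lem:prod}(b). The linear sources are controlled since $TK^{2k+2}\le\mu(K)^k$ for $k\ge1$. Hence $\|v_j\|_j\les1$. Finally, \eqref{Phi-bound} follows from Lemma \ref{lem:prod}(b) and $\rho_\nu(K)\ge\rho_\nu(1)=(1+T)^{-\nu}$ for $4\nu\le\al$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nls}}
We prove the bound at time $T>0$; the case $T=0$ follows by continuity. Put $E:=\ve^{2N}+(\ve^2T)^{\al/4}$.

If $\ve>\ve_0$ or $\ve^2(1+T)>\frac14$, then \eqref{energy} and \eqref{Phi-bound} bound the error by $C(1+(\ve^2T)^{N-1})\les E$. Otherwise, let $\lambda$ be the largest dyadic number with $\ve^2\mu(\lambda)\le\frac14$. Then $2\lambda\le\ve^{-1}$ and $\lambda^{-1}\sim\ve+(\ve^2T)^{1/4}$. We claim that
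\begin{equation}\label{sup}
\sup_{K\les\lambda}\frac{\ve^{2j}}{\rho_j(K)}\les E\quad(j\ge N),\qquad
\sup_{K\ge\lambda}\frac{\ve^{2j}}{\rho_j(K)}\les E\quad(j\le N-1).
\end{equation}
The first quantity is $\les\ve^{2N}K^{2N-\al}+(\ve^2T)^NK^{4N-\al}$, and $2N\le\al\le4N$. The second is $\les\lambda^{-\al}\les E$, because $\rho_j$ is nondecreasing.

Let $\Lambda$ be the multiplier with symbol $\chi(\xi/\lambda)$, and put
\[
\tilde v:=\Lambda\sum_{j<N}\ve^{2j}v_j,\qquad\tilde z:=e^{i\theta}\tilde v .
\]
Then $\Pi\tilde v=\tilde v$. Lemma \ref{lem:vj} gives $\|P_K\tilde v\|_{L^p_{tx}\cap L^\infty_tL^2_x}\les K^{-\al}$, so $\tilde z$ is bounded in $L^{d+2}_{tx}\cap L^\infty_{tx}\cap L^4_tL^\infty_x$. By \eqref{sup},
\begin{equation}\label{tail}
\Big\|\tilde v-\sum_{j<N}\ve^{2j}v_j\Big\|_{L^\infty_tL^2_x}\les E .
\end{equation}

$\bullet$ \emph{Substitution in the nonlinear terms.} Let $\cN$ be one of the maps $v\mapsto J^{-1}\cG_N(v)$ and $v\mapsto\cQ_N(e^{i\theta}v)$. Let $\cN^{<N}$ be the sum of the terms of order less than $\ve^{2N}$ in the formal expansion of $\cN(\sum\ve^{2j}v_j)$. We claim that
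\begin{equation}\label{subst}
\big\|\|P_K(\cN(\tilde v)-\cN^{<N})\|_Z\big\|_{\ell^2_K}+\big\|\|P_K(1-\Lambda)\cN^{<N}\|_Z\big\|_{\ell^2_K}\les E .
\end{equation}
On frequencies $O(\ve^{-1})$, the operator $J^{-1}$ is the sum of its Taylor polynomial of degree $N-1$ in $\ve^2\De$ and of $(\ve^2\De)^N$ times a multiplier with uniformly integrable kernel. Up to such multipliers and powers of $e^{i\theta}$, $\cN(\tilde v)$ is thus a finite combination of the products \eqref{mono}, multiplied by $\ve^{2j}$, with $\Lambda v_{j_i}$ in place of $v_{j_i}$.

The terms with $j\ge N$ have $\Sigma_K=0$ unless $K\les\lambda$. The terms with $j<N$ become exactly $\cN^{<N}$ when $\Lambda$ is removed. The difference is a sum of products containing a factor $(1-\Lambda)v_{j_i}$ or its conjugate, and for these $\Sigma_K=0$ unless $K\ge\lambda$. In both cases Lemma \ref{lem:prod}(a) and \eqref{sup} give the bound $E$. The last term in \eqref{subst} is handled by Lemma \ref{lem:prod}(b) and \eqref{sup}.

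$\bullet$ \emph{The equation for $\tilde z$.} Let $\tilde\cR:=\cL\tilde z-J^{-1}\cG_N(\tilde z)$. With $\cN=J^{-1}\cG_N$, the equations for the $v_j$ give
\[
e^{-i\theta}\tilde\cR=\Lambda\cN^{<N}-\cN(\tilde v)+\sum_{j<N}\ve^{2j}\Big(\sum_{k<N-j}c_k\ve^{2k}(-\De)^{k+1}-\omega\Big)\Lambda v_j .
\]
The symbol in parentheses is $O(\ve^{2(N-j)}|\xi|^{2(N-j)+2})$, and $TK^{2(N-j)+2}\le\mu(K)^{N-j}$. So the last sum is $O(E)$ in $L^1_tL^2_x$, by Lemma \ref{lem:vj} and \eqref{sup}. Since $\tilde\cR$ has frequencies $O(\ve^{-1})$, we conclude from \eqref{subst} that $\|J\tilde\cR\|_Y\les E$.

$\bullet$ \emph{The initial data.} The function $\psi_0$ differs from its Taylor polynomial of degree $N-1$ in $\ve^2$ by $O(\ve^{2N})$ in $L^2_x$, because $u_1\in H^{2N}_x$. By the definition of $v_j(0)$, \eqref{tail} and \eqref{subst},
\[
\|\tilde z(0)+\cQ_N(\tilde z(0))-\psi_0\|_{L^2_x}\les E .
\]
Comparing with \eqref{eq:z} and using \eqref{lip}, we get $\|z(0)-\tilde z(0)\|_{L^2_x}\les E$. Moreover, $(1-\Pi)\tilde z=0$ and $\|J^{1/2}(1-\Pi)z(0)\|_{L^2_x}\les\ve^\al\le E$. Hence $\|J^{1/2}(z-\tilde z)(0)\|_{L^2_x}\les E$.

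$\bullet$ \emph{Conclusion.} We have
\[
J\cL(z-\tilde z)=\tfrac32\big(|z|^2z-|\tilde z|^2\tilde z\big)+\big(\cG_N^*(z)-\cG_N^*(\tilde z)\big)-J\tilde\cR .
\]
By \eqref{lip} and \eqref{global}, the second term on the right is $O(\ve^2\|z-\tilde z\|_S)$ in $L^1_tL^2_x$. Lemma \ref{lem:stab}, with $W=C(|z|^2+|\tilde z|^2)$, gives for small $\ve$
\begin{equation}\label{z-tz}
\|z-\tilde z\|_{S([0,T])}\les E .
\end{equation}
Theorem \ref{thm:main} with $s=\al$ gives $u^\ve=\Psi_N+O(\ve^{2N})$ in $L^2_x$. By \eqref{z-tz} and \eqref{lip}, we have $\Psi_N=2\re(\tilde z+\cQ_N(\tilde z))+O(E)$. By \eqref{tail} and \eqref{subst}, this equals $\sum_{j<N}\ve^{2j}\Phi_{j+1}+O(E)$.\qed

\section{Optimal convergence rate}\label{sec:opt}

We prove the three parts of Theorem \ref{thm:opt} in turn.

\subsection{Non-regular case}
Take $u_0=2f$ and $u_1=0$ with $f\in H^s_x$ real, so that $\psi_0=f$. Fix $\theta>0$ and let $t=\ve^2\theta$. Let $\ve^2q$ be the cubic part of $\cQ_N$, and put $y(\theta)=e^{i\theta J}f$. One iteration of the Duhamel formulas for \eqref{eq:psi} and \eqref{eq:z} in the algebra $H^s_x$ gives
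\begin{align*}
\psi-z-\cQ_N(z)={}&\frac{i\ve^2}2\int_0^\theta e^{i(\theta-\theta')J}J^{-1}\big((y+\bar y)^3-3|y|^2y\big)(\theta')\,d\theta'\\
&+\ve^2\big(e^{i\theta J}q(f)-q(y(\theta))\big)+O_{H^s_x}(\ve^4).
\end{align*}
Since $f$ is real, it follows that
\begin{equation}\label{picard}
(u^\ve-\Psi_N)(\ve^2\theta)=\ve^2T_{m_\theta}(f,f,f)+O_{H^s_x}(\ve^4),
\end{equation}
where the symbol $m_\theta$ is bounded, continuous, symmetric and independent of $\ve$.

Let $\zeta\in(0,1)$, $a=\jb\zeta$ and $m_*(\theta)=3m_\theta(\zeta e_1,0,0)$. The function $m_*$ is a linear combination of $e^{\pm ia\theta}$, $e^{\pm i(a-2)\theta}$ and $e^{\pm i(a+2)\theta}$. The integral above and its conjugate contribute
\[
\frac3{2a}\Big(\frac12-\frac1{2a+2}\Big)=\frac3{4(1+\jb\zeta)}
\]
to the coefficient of $e^{i(a+2)\theta}$. The only other contribution comes from $q(y)$ and its conjugate. It is a polynomial in $\zeta$, because $\chi=1$ on the unit ball. The displayed function is not a polynomial on $(0,1)$. We can therefore fix $\zeta$, and then $\theta$, so that $m_*(\theta)\ne0$.

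Let $g\ne0$ be a real Schwartz function with $\widehat g$ supported in the unit ball. Choose $\lambda_n\ge2^n$ increasing so fast that $\lambda_{n-1}/\lambda_n\to0$ and that $\ve_n:=\zeta/\lambda_n$ satisfies $\delta(\ve_n)\le4^{-n}$. Define
\[
f:=g+\sum_{n\ge1}f_n,\qquad f_n:=b_n\cos(\lambda_nx_1)\,g,\qquad b_n:=2^{-n}\lambda_n^{-s}.
\]
Then $f\in H^s_x$ and $f\neq0$. Write $f=f_{<n}+f_n+f_{>n}$, with $g$ included in $f_{<n}$. Take $\ve=\ve_n$, and project \eqref{picard} onto the frequencies $|\xi-\lambda_ne_1|\le2\lambda_{n-1}+3$. We use the bound
\[
\|T_m(g_1,g_2,g_3)\|_{L^2_x}\les\|m\|_{L^\infty}\|g_1\|_{L^2_x}\|\widehat{g_2}\|_{L^1}\|\widehat{g_3}\|_{L^1}.
\]
As $n\to\infty$, the terms behave as follows in $L^2_x$.
\begin{itemize}
\item The remainder in \eqref{picard} becomes $O(\ve_n^4\lambda_n^{-s})=o(\ve_n^2b_n)$.
\item The projection annihilates $T_{m_\theta}(f_{<n},f_{<n},f_{<n})$.
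\item The trilinear terms with a factor $f_{>n}$, or with two factors $f_n$, are $o(b_n)$.
\item Since $\ve_n\lambda_{n-1}\to0$ and $m_\theta$ is continuous, $3T_{m_\theta}(f_n,f_{<n},f_{<n})$ is projected to
\[
\tfrac12b_nm_*(\theta)e^{i\lambda_nx_1}gf^2+o(b_n).
\]
\end{itemize}
The function $g$ is analytic, so $gf^2\ne0$. Hence, for large $n$, the error at time $\ve_n^2\theta$ is at least
\[
c\,\ve_n^2b_n\ge c'2^{-n}\ve_n^{s+2}\ge c'2^n\delta(\ve_n)\ve_n^{s+2}.
\]
This proves (i).

\subsection{Regular case}
Let the data be nonzero and belong to every $H^s_x$. By Theorem \ref{thm:main} and \eqref{eq:v}, the profiles of orders $N$ and $N+1$ and each of their time derivatives are bounded in each $H^s_x$, uniformly in small $\ve$. Moreover, $u^\ve=\Psi_{N+1}+O(\ve^{2N+2})$ in $L^2_x$.

The expansion $\Psi_N$ contains only the harmonics $e^{ik\theta}$ with $|k|\le2N-1$. By Lemma \ref{lem:formal}, the coefficient of $e^{i(2N+1)\theta}$ in $\Psi_{N+1}$ is $8^{-N}\ve^{2N}(\Pi v^\ve)^{2N+1}$, where $v^\ve$ is the profile of order $N+1$. Take $0\le\eta\in C_c^\infty((0,t_1))$ with $\int\eta=1$. Repeated integration by parts in $t$ removes all other harmonics, and gives in $L^2_x$
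\[
\int\eta(t)e^{-i(2N+1)\theta}(u^\ve-\Psi_N)\,dt=8^{-N}\ve^{2N}\int\eta(t)(\Pi v^\ve)^{2N+1}dt+O_\eta(\ve^{2N+2}).
\]
On $[0,t_1]$ we have $(\Pi v^\ve)^{2N+1}=\varphi^{2N+1}+O(t_1+\ve^2)$, and $\varphi\ne0$. Fixing $t_1$ small proves (ii).

\subsection{The limit of the error at times of order $\ve^{-2}$}
Put
\[
V_j(t):=\frac1{j!}\Big(-\frac{it}8\De^2\Big)^je^{-it\De/2}v_+ .
\]

\emph{Step 1: asymptotics of $v_j$.} We show by induction on $1\le j\le N-1$ that, on $[0,T]$,
\begin{equation}\label{asymp}
\|v_j-V_j\|_j\to0\quad\text{and}\quad[v_j]_j\to0\qquad\text{as }T\to\infty .
\end{equation}
For $T\ge1$ we have $\rho_j(K)\sim T^{-j}K^{\al-4j}$. Hence $\|V_j\|_j\les1$, and $[V_j]_j\to0$ by dominated convergence. It is therefore enough to prove the first limit. We apply \eqref{linear} to $f=v_j-V_j$, for which $f(0)=v_j(0)$ and
\begin{align*}
F&=F_j+\tfrac32\big(2|v_0|^2V_j+v_0^2\bar V_j\big),\\
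\tilde F&=-\tfrac18\De^2(v_{j-1}-V_{j-1})+\sum_{k=2}^jc_k(-\De)^{k+1}v_{j-k}.
\end{align*}
The datum contributes $O(T^{-j})$, and the term of index $k\ge2$ contributes $O(T^{1-k})$. The first term of $\tilde F$ contributes $o(1)$ by induction if $j\ge2$. If $j=1$, it contributes $\les T^{-1}\int_0^T\|v_0-V_0\|_{H^\al_x}dt\to0$.

By Lemma \ref{lem:prod}(b) and the induction hypothesis, the products in $F$ that contain $V_j$, or some $v_{j_i}$ with $j_i\ge1$, contribute $o(1)$. The other products involve only $v_0$, with at most $2j$ derivatives. For $T\ge1$ we have $\|\p^av_0\|_{|a|/4}\les1$, so Lemma \ref{lem:prod}(b) applies to them with $\nu=j/2$. Since $\rho_j\le T^{-j/2}\rho_{j/2}$, they contribute $O(T^{-j/2})$. This proves \eqref{asymp}.

In particular, $\|v_j(t)-V_j(t)\|_{L^2_x}=o(t^j)$ as $t\to\infty$ for $0\le j\le N-1$. With \eqref{Phi-bound}, we get at $t=\tau/\ve^2$, in $L^2_x$,
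\begin{equation}\label{lim1}
\ve^{2j}\Phi_{j+1}=2\re\Big(e^{i\theta}e^{-it\De/2}\frac{(-i\tau\De^2/8)^j}{j!}v_+\Big)+o(1).
\end{equation}

\emph{Step 2: asymptotics of $\psi$.} Let $\eta>0$ be small. For fixed $T_0$, the bounds \eqref{cond}, \eqref{z-tz} and \eqref{tail} show that $e^{-iT_0/\ve^2}\psi(T_0)\to v_0(T_0)$ in $L^2_x$ as $\ve\to0$. By \eqref{global}, the convergence holds in $H^1_x$. Also $e^{iT_0\omega}v_+\to V_0(T_0)$ in $H^1_x$. Choosing $T_0$ large and then $\ve$ small, we have
\[
\|\psi(T_0)-U(T_0)v_+\|_{H^1_x}\le\eta,\qquad\|U(t)v_+\|_{L^{d+2}_{tx}([T_0,\infty))}\le\eta .
\]
For the second bound, approximate $v_+$ in $H^1_x$ by a function with Fourier transform in $C_c^\infty$, and use \eqref{emb1} and the dispersive estimate.

By Lemma \ref{lem:duh} and \eqref{global}, the quantity $y(t)=\|\psi\|_{L^{d+2}_{tx}([T_0,t])}$ satisfies $y\les\eta+y^2$. Thus $y\les\eta$ by continuity. Lemma \ref{lem:duh} then gives $\sup_{t\ge T_0}\|\psi(t)-U(t)v_+\|_{L^2_x}\les\eta$. At $t=\tau/\ve^2$, the symbol of $t(\omega+\frac12\De)$ converges pointwise to $-\tau|\xi|^4/8$. As $\eta$ is arbitrary, we obtain in $L^2_x$
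\begin{equation}\label{lim2}
u^\ve=2\re\big(e^{i\theta}e^{-it\De/2}e^{-i\tau\De^2/8}v_+\big)+o(1).
\end{equation}

\emph{Step 3: conclusion.} Let $g=R_N(\tau\De^2/8)v_+$, which belongs to $L^2_x$ because $\al\ge4N-4$. By \eqref{lim1} and \eqref{lim2}, the error at $t=\tau/\ve^2$ equals $2\re(e^{i\theta}e^{-it\De/2}g)+o(1)$. We have
\[
\big\|2\re(e^{i\theta}e^{-it\De/2}g)\big\|_{L^2_x}^2=2\|g\|_{L^2_x}^2+O\Big(\Big|\int e^{it|\xi|^2}\widehat g(\xi)\widehat g(-\xi)\,d\xi\Big|\Big).
\]
The last integral tends to zero by the Riemann-Lebesgue lemma. This proves (iii) and completes the proof of Theorem \ref{thm:opt}.\qed

\end{document}
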